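\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathcal{L}}
\newcommand{\Sine}{\mathcal{S}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[The Alternative Hypothesis and the derivatives of $\xi$]{The Alternative
Hypothesis and the zeros of the derivatives of the Riemann $\xi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
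Farmer and Gonek computed the pair correlation of the zeros of $\xi'$, partly in
the hope that the answer would contradict the Alternative Hypothesis. We show
that no correlation of this kind can do so. On the Riemann Hypothesis we
determine all joint correlations of the zeros of $\xi,\xi',\xi'',\dots$ in the
Rudnick--Sarnak range, and find that they agree with random matrix theory. We
then construct an entire function with the same joint correlations whose zeros
satisfy the Alternative Hypothesis exactly. The range is sharp: for every
derivative, the form factors of the two models separate as soon as $|\al|>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\xi(s)=\tfrac12 s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)
\qquad\text{and}\qquad \Xi(t)=\xi(\tfrac12+it).
\]
Write $\LP$ for the class of real entire functions $f\not\equiv0$ which have
infinitely many zeros and are locally uniform limits of polynomials with only
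real zeros. This class is closed under differentiation, and the Riemann
Hypothesis (RH) says that $\Xi\in\LP$. For $f\in\LP$ put
\begin{equation}\label{eq:Fk}
F_k(\al,T;f)=N_k(T)^{-1}\sum_{0<\g,\g'\le T}T^{i\al(\g-\g')}\frac{4}{4+(\g-\g')^2},
\end{equation}
where $\g,\g'$ run over the $N_k(T)$ zeros of $f^{(k)}$ in $(0,T]$. Assume RH and
let $0<|\al|<1$. Montgomery \cite{M} proved that $F_0(\al,T;\Xi)\to|\al|$. Farmer
and Gonek \cite{FG} (see also \cite{FGL}) found that $F_1(\al,T;\Xi)$ tends to
\begin{equation}\label{eq:F1}
F_1(\al)=|\al|-4|\al|^2+\sum_{m=1}^\infty\frac{(m-1)!}{(2m)!}(2|\al|)^{2m+1}.
\end{equation}
In both cases there is also a spike of mass one at $\al=0$.

The Alternative Hypothesis (AH), as formulated in \cite{FG}, asserts that for
large zeros $\g$ of $\Xi$ the differences of the numbers
$\frac{\g}{2\pi}\log\frac{\g}{2\pi}$ lie in $\frac12\Z$. Montgomery's theorem is
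compatible with AH. Farmer and Gonek thought it unlikely that AH and random
matrix theory would predict the same $F_1(\al)$ for $|\al|<1$, and this was one of
their reasons for computing \eqref{eq:F1}. We settle the question, for all
derivatives and for correlations of all orders.

Let $e(x)=e^{2\pi ix}$ and $\hat g(z)=\int g(\al)e(-\al z)\,d\al$. Call a tuple
$\mathbf g=(g_1,\dots,g_n)$ of smooth functions \emph{admissible} if $g_j$ is
supported in $[-a_j,a_j]$ with $a_1+\dots+a_n<2$. This is the range of Rudnick and
Sarnak \cite{RS}. With $L=\frac1{2\pi}\log T$ and integers $k_1,\dots,k_n\ge0$, we
study
\begin{equation}\label{eq:CT}
C_T(f;\mathbf k,\mathbf g)=\frac1T\int_0^T\prod_{j=1}^n
\Bigg(\sum_{f^{(k_j)}(\g)=0}\hat g_j\big(L(\g-t)\big)\Bigg)dt .
\end{equation}
Zeros are always counted with multiplicity.

The random matrix prediction is as follows. We regard a point process as a random
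counting measure $\mu$ on $\R$, and attach to it the entire function
\begin{equation}\label{eq:Phi}
\Phi(z)=\lim_{R\to\infty}\prod_{x\in\mu,\ |x|<R}\Big(1-\frac zx\Big).
\end{equation}
Let $\mu_k$ count the zeros of $\Phi^{(k)}$, and put
\[
C(\mu;\mathbf k,\mathbf g)=\E\prod_{j=1}^n\int\hat g_j\,d\mu_{k_j}.
\]
The prediction is $C(\Sine;\mathbf k,\mathbf g)$, where $\Sine$ is the sine process,
the determinantal process with kernel $\sinc(x-y)$. Here
$\sinc x=\sin(\pi x)/\pi x$.

\begin{theorem}\label{thm:xi}
Assume RH. For every $\mathbf k$ and every admissible $\mathbf g$,
\[
\lim_{T\to\infty}C_T(\Xi;\mathbf k,\mathbf g)=C(\Sine;\mathbf k,\mathbf g).
\]
\end{theorem}

The case $\mathbf k=\mathbf 0$ is the theorem of Rudnick and Sarnak, and the case
$\mathbf k=(1,1)$ shows that \eqref{eq:F1} is the random matrix value. Our main
result is that all of these formulas together are consistent with AH.

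\begin{theorem}\label{thm:A}
Let $c>0$ and $u(t)=\frac t{2\pi}\log\frac tc$. There is an even function $A\in\LP$ of
order one, with simple zeros, such that
\begin{enumerate}
\item $u(\g)-u(\g')\in\frac12\Z$ for all positive zeros $\g,\g'$ of $A$;
\item $A$ has $u(T)+O(\log T)$ zeros in $(0,T]$;
\item $C_T(A;\mathbf k,\mathbf g)\to C(\Sine;\mathbf k,\mathbf g)$ for every $\mathbf k$
and every admissible $\mathbf g$.
\end{enumerate}
\end{theorem}

With $c=2\pi$, statement (1) is AH exactly as in \cite{FG}. With $c=2\pi e$,
statement (2) is the Riemann--von Mangoldt formula.

\begin{corollary}\label{cor:FG}
The zeros of $A'$ have the form factor \eqref{eq:F1}. That is, for smooth $g$ with
compact support in $(-1,1)$,
\[
\lim_{T\to\infty}\int F_1(\al,T;A)g(\al)\,d\al=g(0)+\int F_1(\al)g(\al)\,d\al .
\]
\end{corollary}

Both theorems come from a general fact about differentiation. Borrowing a term
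from Hughes and Rudnick \cite{HR}, call a stationary point process $\mu$
\emph{mock-Gaussian} if $\mu([0,1])$ has finite moments of all orders and
$C(\mu;\mathbf 0,\mathbf g)=C(\Sine;\mathbf 0,\mathbf g)$ for all admissible $\mathbf g$.

\begin{theorem}\label{thm:transfer}
If $\mu$ is mock-Gaussian, then \eqref{eq:Phi} converges almost surely, and
$C(\mu;\mathbf k,\mathbf g)=C(\Sine;\mathbf k,\mathbf g)$ for every $\mathbf k$ and every
admissible $\mathbf g$.
\end{theorem}

The function $A$ is built from the \emph{alternative process} $\Alt$ of Lagarias and
Rodgers \cite{LR} and Tao \cite{T}. To define it, choose $U$ uniformly in
$[0,\frac12)$ and take the determinantal process on $U+\frac12\Z$ with kernel
$\frac12\sinc(x-y)$. Let $\sigma_k^{\Sine}$ and $\sigma_k^{\Alt}$ be the form factors
of $\mu_k$ in the two models, that is, the measures defined by
\[
\E\Big|\int\hat g\,d\mu_k-g(0)\Big|^2=\int|g|^2\,d\sigma_k .
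\]
Since $\Alt$ is mock-Gaussian, they coincide on $(-1,1)$. They coincide on no larger
open interval.

\begin{theorem}\label{thm:sharp}
For each $k\ge1$ there is a constant $C_k$ such that, as measures on $1<\al<2$,
\[
\sigma_k^{\Sine}-\sigma_k^{\Alt}\ \ge\
\max\big(0,\ e^{-4k}(\al-1)-C_k(\al-1)^2\big)\,d\al .
\]
\end{theorem}

We do not disprove AH, which was the goal behind \cite{FG}. We prove that the route
proposed there cannot reach it, and we locate the point at which the zeros of
derivatives begin to tell the two models apart. Our results concern only the
leading terms of the correlations \eqref{eq:CT}. They say nothing about arguments
that use lower order terms or other arithmetic information.

Section~\ref{sec:background} reviews earlier work and explains the idea of the
proof. In Section~\ref{sec:first} we express sums over the zeros of $\Phi^{(k)}$ as
contour integrals and state a moment bound. Theorem~\ref{thm:transfer} is deduced
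from that bound in Section~\ref{sec:transfer}, and the bound is proven in
Section~\ref{sec:moment}. Section~\ref{sec:functions} treats $\Xi$ and $A$, and
Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:sharp}.

\section{Half-integer spacings and differentiation}\label{sec:background}

\subsection{Earlier work on AH}
Half-integer spacings first arose as a consequence of Landau--Siegel zeros; see
Conrey and Iwaniec \cite{CI}. A recent preprint \cite{O} excludes those zeros by
other means, but AH does not depend on their existence, and it remains the
standard test of what we know about the spacing of zeros. Its consequences for
pair correlation are worked out in \cite{Ba,BGST}. Bondarenko and Heap \cite{BH}
have shown on RH that the lower limit of the normalized gaps is at most $\frac12$,
which is the best that AH permits.

Lagarias and Rodgers \cite{LR} and, independently, Tao \cite{T} showed that the known
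correlations of the zeros of $\xi$ itself are consistent with AH. Their result is
essentially the case $\mathbf k=\mathbf 0$ of Theorem~\ref{thm:A}.

\subsection{Earlier work on derivatives}
Bian \cite{Bi} extended the calculation of \cite{FG} to the pair correlation of the
zeros of $\xi^{(k)}$. The function \eqref{eq:Phi} for the sine process goes back to
Aizenman and Warzel \cite{AW} and to Chhaibi, Najnudel and Nikeghbali \cite{CNN}.
Sodin \cite{So} showed on RH that the \emph{whole} limiting distribution of the zeros
of $\xi$ determines that of the zeros of $\xi'$. In particular the full GUE
conjecture implies the random matrix law for $\xi'$. Theorem~\ref{thm:transfer} says
that the part of the distribution which is actually known determines the
corresponding part for every derivative, with no loss of support.

\subsection{The idea of the proof}
For a polynomial this would be algebra. The $n$th power sum of the critical points
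is a polynomial of weight $n$ in the power sums of the zeros, and so low
frequencies determine low frequencies. For an entire function the analogous
expansion is an infinite series in $\Phi'/\Phi+i\pi$ and its derivatives. It is the
local form of the expansion in \cite[Lemma~3.1]{FG}. The series can be expected to
converge only at a large distance $y$ from the real axis, and even there it can
diverge on a rare event. A test function of bandwidth $a$ has size
$e^{2\pi ay}$ at that distance. An exponential bound for the rare event would
therefore give only a restricted support. We show that the bad event is rarer
than any exponential, using only the correlations in the known range.

\section{A contour formula and first steps of the proof}\label{sec:first}

Let $f\in\LP$, let $\mu_k$ count the zeros of $f^{(k)}$, and for $z=x+iy$ with $y>0$ put
\[
M_k(z)=\frac i\pi\,\frac{f^{(k+1)}}{f^{(k)}}(z).
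\]
Then $\Re M_k>0$, and $M_k$ has the Herglotz representation
\begin{equation}\label{eq:herglotz}
M_k(z)=i(a-bz)+\frac i\pi\int\Big(\frac1{z-v}+\frac v{1+v^2}\Big)d\mu_k(v)
\qquad(a\in\R,\ b\ge0).
\end{equation}
Every holomorphic function with non-negative real part on the upper half-plane has
such a representation, and locally uniform convergence of the functions implies
vague convergence of their measures. Logarithmic differentiation gives
\begin{equation}\label{eq:recursion}
M_{k+1}=M_k+\frac i\pi\frac{M_k'}{M_k}.
\end{equation}
The Schwarz--Pick lemma gives $|M_k'|\le y^{-1}\Re M_k$, and hence
\begin{equation}\label{eq:pick}
|M_k(z)-M_0(z)|\le\frac k{\pi y}.
\end{equation}
Since $f^{(k+1)}/f^{(k)}$ decreases between its poles, the zeros of successive
derivatives interlace. Thus for every bounded interval $I$,
\begin{equation}\label{eq:interlace}
|\mu_k(I)-\mu_0(I)|\le k .
\end{equation}

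Now let $\mu$ be mock-Gaussian, and put $X(g)=\int\hat g\,d\mu-g(0)$. Note that
$\overline{X(g)}=X(g^*)$, where $g^*(\al)=\overline{g(-\al)}$. By the computation of the
sine process correlations in \cite[\S4]{RS}, the mock-Gaussian condition is Wick's
formula: for admissible $\mathbf g$,
\begin{equation}\label{eq:wick}
\E\prod_{j=1}^nX(g_j)=\sum_{\text{pairings}}\ \prod_{\{i,j\}}
\int|\al|\,g_i(\al)g_j(-\al)\,d\al .
\end{equation}
The sum is over the partitions of $\{1,\dots,n\}$ into pairs.

Like any stationary random measure with finite second moments, $\mu$ has a spectral
measure $\sigma$ \cite[\S8.2]{DV}. This is an even measure with
$\sup_\al\sigma([\al,\al+1])<\infty$ such that $\E|X(g)|^2=\int|g|^2d\sigma$ whenever
$\hat g(x)\ll(1+x^2)^{-1}$. So $X$ extends to an isometry on $L^2(\sigma)$. By
\eqref{eq:wick} we have $d\sigma=|\al|\,d\al$ on $(-1,1)$. Write $\|\cdot\|_p$ for the
$L^p$ norm of a random variable. If $m\ge1$ is an integer and $g\in L^2(\sigma)$
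vanishes outside $[-\frac1{2m},\frac1{2m}]$, then
\begin{equation}\label{eq:gauss}
\|X(g)\|_{2m}\le\sqrt{2m}\,\Big(\int|\al||g(\al)|^2d\al\Big)^{1/2}.
\end{equation}
This follows from \eqref{eq:wick} by smooth approximation and Fatou's lemma.

\begin{lemma}\label{lem:contour}
Almost surely \eqref{eq:Phi} converges locally uniformly to a function in $\LP$.
Form the $M_k$ from $\Phi$, and put $w_k=M_k-1$ and $w=w_0$. These functions are
jointly stationary under real translations, $w(iy)\to0$ as $y\to\infty$, and
\begin{equation}\label{eq:wX}
w(z)=X\big(2\cdot\mathbf 1_{\al>0}\,e(\al z)\big).
\end{equation}
Moreover, for smooth $g$ of compact support,
\begin{equation}\label{eq:contour}
\int\hat g\,d\mu_k-g(0)=\tfrac12W_k(g)+\tfrac12\overline{W_k(g^*)},
\qquad W_k(g)=\int_{\Im z=y}w_k(z)\hat g(z)\,dz,
\end{equation}
where $y>0$ is arbitrary.
\end{lemma}

\begin{proof}
Define $S$ by $S(0)=0$ and $dS=d\mu-dx$. Then
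\begin{equation}\label{eq:variance}
\E\,S(x)^2=\int\frac{\sin^2\pi\al x}{\pi^2\al^2}\,d\sigma(\al)\ll\log(2+|x|).
\end{equation}
The Borel--Cantelli lemma at integer $x$, together with the monotonicity of
$S(x)+x$, gives $S(x)\ll1+|x|^{2/3}$ almost surely. Partial summation now shows that
\eqref{eq:Phi} converges and that
\[
w(z)=-\frac i\pi\int\frac{S(v)}{(z-v)^2}\,dv .
\]
Hence $w(iy)\to0$. The integral is unchanged when a constant is added to $S$, so $w$
is stationary, and by \eqref{eq:recursion} so are the $w_k$.

The Fourier transform of $h(\al)=2\cdot\mathbf 1_{\al>0}\,e(\al z)(1-e^{-2\pi\al Y})$ is
\[
\hat h(v)=\frac i\pi\Big(\frac1{z-v}-\frac1{z+iY-v}\Big).
\]
Thus $w(z)-w(z+iY)=X(h)$, and \eqref{eq:wX} follows on letting $Y\to\infty$.

For \eqref{eq:contour}, integrate $\hat g\,\Phi^{(k+1)}/\Phi^{(k)}$ around the rectangle
with corners $\pm R\pm iy$, and let $R\to\infty$ through values for which $\pm R$ are at
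distance $\gg1/R$ from the zeros. By \eqref{eq:herglotz} the logarithmic derivative
grows at most polynomially on the contour, while $\hat g$ decays rapidly. The top
edge contributes $\frac12\int M_k\hat g\,dz=\frac12g(0)+\frac12W_k(g)$. By reflection
the bottom edge contributes $\frac12g(0)+\frac12\overline{W_k(g^*)}$.
\end{proof}

The following estimate is proven in Section~\ref{sec:moment}. The factor $\log p$ in
it is essential.

\begin{proposition}\label{prop:moment}
There is an absolute constant $C$ such that, for every mock-Gaussian process and
all $p\ge2$ and $y>0$,
\[
\|w(x+iy)\|_p\le\frac{Cp}{y\log p}.
\]
\end{proposition}

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

\subsection{Truncating the expansion}
We have $\Phi^{(k)}/\Phi=(-i\pi)^k(1+Q_k)$, where $Q_0=0$ and
\[
1+Q_{k+1}=(1+w)(1+Q_k)+\frac i\pi Q_k' .
\]
Thus $Q_k$ is a polynomial of degree $k$ in $w,w',w'',\dots$ with no constant term.
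Logarithmic differentiation gives $w_k-w=\frac i\pi Q_k'/(1+Q_k)$. For every $K\ge2$ we
therefore have the exact identity
\begin{equation}\label{eq:expansion}
w_k=P_{k,K}+(w_k-w)(-Q_k)^K,\qquad
P_{k,K}=w+\frac i\pi Q_k'\sum_{j=0}^{K-1}(-Q_k)^j .
\end{equation}
Let $W_{k,K}(g)=\int_{\Im z=y}P_{k,K}(z)\hat g(z)\,dz$. By Cauchy's theorem this too is
independent of $y$.

\begin{lemma}\label{lem:truncate}
Let $g$ be smooth and supported in $[-a,a]$, and let $p\ge2$. There is a constant
$B=B(k,p,g)$ such that
\[
\|W_k(g)-W_{k,K}(g)\|_p\le\Big(\frac B{\log K}\Big)^K .
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Take both integrals on the line $y=K$.
Proposition~\ref{prop:moment} and Cauchy's formula on a circle of radius $K/2$ give
\[
\|w^{(r)}(x+iK)\|_{kpK}\ll_{r,k,p}\frac1{\log K}\qquad(r\ge0).
\]
By H\"older's inequality, $\|Q_k(x+iK)\|_{pK}\ll_{k,p}1/\log K$. Two integrations by
parts give $\int|\hat g(x+iK)|\,dx\ll_gK^2e^{2\pi aK}$. So by \eqref{eq:expansion},
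\eqref{eq:pick} and Minkowski's inequality,
\[
\|W_k(g)-W_{k,K}(g)\|_p\ll_g\frac k{K}\,\|Q_k(iK)\|_{pK}^K\,K^2e^{2\pi aK},
\]
which is of the required form.
\end{proof}

\subsection{Only low frequencies occur}
Fix $\mathbf k$ and an admissible $\mathbf g$. By \eqref{eq:contour},
Lemma~\ref{lem:truncate} and H\"older's inequality, $C(\mu;\mathbf k,\mathbf g)$ is the
limit as $K\to\infty$ of
\[
\E\prod_{j=1}^n\Big(g_j(0)+\tfrac12W_{k_j,K}(g_j)+\tfrac12\overline{W_{k_j,K}(g_j^*)}\Big).
\]
It suffices to show that, for fixed $K$, this is the same for all mock-Gaussian
processes.

Each $W_{k,K}(g)$ is a finite linear combination, with coefficients independent of
$\mu$, of integrals
\begin{equation}\label{eq:monomial}
\int_{\R}w^{(r_1)}(x+i)\cdots w^{(r_d)}(x+i)\,\hat g(x+i)\,dx .
\end{equation}
Choose $\lambda>1$ with $\lambda^2\sum a_j<2$. Take a smooth partition of unity
$\sum_{\nu\in\Z}\psi(\al/\lambda^\nu)=1$ on $(0,\infty)$, with $\psi$ supported in
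$[\lambda^{-1},\lambda]$, and put
\[
h_{r,\nu}(\al)=2(2\pi i\al)^re^{-2\pi\al}\psi(\al/\lambda^\nu),\qquad
Y_{r,\nu}(x)=X\big(h_{r,\nu}(\al)e(\al x)\big).
\]
By \eqref{eq:wX} we have $w^{(r)}(x+i)=\sum_\nu Y_{r,\nu}(x)$. The norms
$\|Y_{r,\nu}(x)\|_p$ do not depend on $x$, and for every $p$ they are summable in $\nu$.
Indeed, as $\nu\to-\infty$ they are $O(\lambda^\nu)$ by \eqref{eq:gauss}. As
$\nu\to+\infty$ they are $\ll\sup_v(1+v^2)|\hat h_{r,\nu}(v)|\ll\lambda^{-\nu}$, because
$\mu([0,1])$ has all moments. Hence \eqref{eq:monomial} is the sum, absolutely
convergent in every $L^p$, of the terms
\begin{equation}\label{eq:piece}
\int_{\R}Y_{r_1,\nu_1}(x)\cdots Y_{r_d,\nu_d}(x)\,\hat g(x+i)\,dx .
\end{equation}

Now $Y_{r,\nu}(x)=\int\hat h_{r,\nu}(v-x)\,d\mu(v)$ is a smooth function of polynomial
growth with spectrum in $[\lambda^{\nu-1},\lambda^{\nu+1}]$. The product of the $Y$'s in
\eqref{eq:piece} therefore has spectrum in $[\sum_l\lambda^{\nu_l-1},\infty)$. If $g$ is
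supported in $[-a,a]$, then \eqref{eq:piece} vanishes identically unless
$\sum_l\lambda^{\nu_l-1}\le a$. In that case
\[
\sum_{l=1}^d\lambda^{\nu_l+1}\le\lambda^2a .
\]
Multiply together surviving terms or their conjugates, at most one for each $j$,
and take the expectation inside the integrals. The integrand is a moment
$\E\prod X(h)$ in which the supports of the functions $h$ have radii totaling at most
$\lambda^2\sum a_j<2$. It is given by \eqref{eq:wick}, and so does not depend on $\mu$.
This proves Theorem~\ref{thm:transfer}. \qed

\subsection{The form factor of the first derivative}\label{sec:F1}
The decomposition just used applies equally to a Gaussian field $X$ with spectral
measure $|\al|\,d\al$ on all of $\R$. So admissible moments of the $W_{k,K}$ may be
computed as if $w$ were a centered Gaussian function with $\E\,w(z)w(z')=0$ and
\[
\E\,w(z)\overline{w(z')}=4\int_0^\infty\al\,e\big(\al(z-\overline{z'})\big)\,d\al .
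\]
For such a function distinct powers are orthogonal, and
\[
\E\Big|\int w^m\,\hat g\,dz\Big|^2
=m!\,4^m\int_0^\infty\frac{\al^{2m-1}}{(2m-1)!}\,|g(\al)|^2d\al .
\]
Since $Q_1=w$, we have $P_{1,K}=w+\frac i\pi\big(\sum_{m\le K}(-1)^{m-1}w^m/m\big)'$. On
integrating by parts, the operator $\frac i\pi\frac d{dz}$ becomes multiplication of $g$
by $-2\al$. Hence for $g$ supported in $(-1,1)$,
\[
\tfrac14\E|W_1(g)|^2=\int_0^1\Big(\al(1-2\al)^2+
\sum_{m\ge2}\frac{m!\,4^m\al^{2m+1}}{m^2(2m-1)!}\Big)|g(\al)|^2d\al .
\]
The expression in parentheses is $F_1(\al)$. The two terms in \eqref{eq:contour} are
orthogonal, so for every mock-Gaussian process
\begin{equation}\label{eq:sigma1}
d\sigma_1=F_1(\al)\,d\al\qquad\text{on }(-1,1).
\end{equation}

\section{Proof of Proposition~\ref{prop:moment}}\label{sec:moment}

We bound the high frequencies of $w$ by the local density of points, and then bound
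that density using low frequencies. The device is Selberg's \cite{Se}.

By stationarity we may take $x=0$. Let $m\ge1$ be an integer and $\Delta=1/(2m)$. Fix a
smooth function $\phi$ with $0\le\phi\le1$, equal to $1$ on $(-\infty,\frac12]$ and to $0$
on $[1,\infty)$. By \eqref{eq:wX}, $w(iy)=X(g_1)+X(g_2)$, where
\[
g_1(\al)=2\cdot\mathbf 1_{\al>0}\,e^{-2\pi\al y}\phi(\al/\Delta),\qquad
g_2(\al)=2e^{-2\pi\al y}\big(1-\phi(\al/\Delta)\big).
\]
All implied constants in this section are absolute. From \eqref{eq:gauss},
\begin{equation}\label{eq:low}
\|X(g_1)\|_{2m}\ll\sqrt m/y .
\end{equation}
The function $g_2$ is smooth and vanishes for $\al\le\Delta/2$, so
\[
(1+\Delta^2v^2)|\hat g_2(v)|\ll\int\big(|g_2|+\Delta^2|g_2''|\big)d\al
\ll(1+\Delta^2y^2)\frac{e^{-\pi\Delta y}}y\ll\frac1y .
\]
We also have $(1+v^2)^{-1}\ll\sinc^2v+\sinc^2(v-\frac12)$. The right side is $\hat h(v)$
for a function $h$ supported in $[-1,1]$ with $|h|\le h(0)=2$. Put
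$h_\Delta(\al)=\Delta^{-1}h(\al/\Delta)$. Since $g_2(0)=0$ and $\mu$ is a positive measure,
\begin{equation}\label{eq:high}
y|X(g_2)|\ll\int\hat h(\Delta v)\,d\mu(v)=4m+X(h_\Delta).
\end{equation}
Here $\|X(h_\Delta)\|_{2m}\ll\sqrt m$, again by \eqref{eq:gauss}.

By \eqref{eq:low} and \eqref{eq:high} there is an absolute constant $C_0$ such that
$y|w(iy)|\le C_0(m+Y)$, where $Y\ge0$ and $\|Y\|_{2m}\le\sqrt m$. Markov's inequality
gives
\[
\Prob\big(y|w(iy)|>2C_0m\big)\le\Prob(Y>m)\le m^{-m}\le\frac1{m!}.
\]
This holds for every $m\ge1$. Consequently
\[
\E\,\big(y|w(iy)|\big)^p\le(2C_0)^p\sum_{m\ge0}\frac{(m+1)^p}{m!}.
\]
Finally $v^p\le(p/\log p)^pp^{\,v}$ for $v\ge0$, so the sum is at most
$(p/\log p)^p\,p\,e^{p}$. Taking $p$th roots completes the proof. \qed

\section{Proofs of Theorems~\ref{thm:xi} and \ref{thm:A}}\label{sec:functions}

\subsection{Passing to the limit}
The next lemma is a version of a criterion of Aizenman and Warzel \cite{AW}, which
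Sodin \cite{So} applied to $\xi'$.

\begin{lemma}\label{lem:limit}
Let $f_n$ be random functions in $\LP$. Let $\mu^n_k$ count the zeros of $f_n^{(k)}$, and
put $M^n=\frac i\pi f_n'/f_n$. Suppose that
\begin{enumerate}
\item[(a)] $\mu_0^n$ converges in distribution to a mock-Gaussian process $\mu$;
\item[(b)] $\lim_{y\to\infty}\limsup_{n\to\infty}\Prob(|M^n(iy)-1|>\varepsilon)=0$ for each
$\varepsilon>0$, where $y$ runs through the integers;
\item[(c)] $\|\mu_0^n([j,j+1])\|_p\ll_p1+|j|$ for all $p$, uniformly in $n$ and $j\in\Z$.
\end{enumerate}
Then $\E\prod_j\int\hat g_j\,d\mu^n_{k_j}\to C(\mu;\mathbf k,\mathbf g)$ for all smooth $g_j$
of compact support, admissible or not.
\end{lemma}

\begin{proof}
For fixed $y$, the holomorphic functions on the upper half-plane with $\Re M\ge0$ and
$|M(iy)|\le2$ form a compact set. So the $M^n$ are tight, by (b). Pass to a
subsequence along which $(\mu_0^n,M^n)\to(\mu,M^*)$ in distribution. By Skorokhod's
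theorem we may suppose that the convergence is almost sure.

The measure of $M^*$ in \eqref{eq:herglotz} is $\mu$. Hence $M^*(z)-1-w(z)=i(a-bz)$ with
real random variables $a,b$. Along $z=iy$ the left side tends to zero in
probability, by (b) and Lemma~\ref{lem:contour}. Thus $a=b=0$. By
\eqref{eq:recursion}, the functions $M_k$ formed from $f_n$ converge locally uniformly to
those formed from $\Phi$, and so $\mu_k^n\to\mu_k$ vaguely for every $k$. By (c) and
\eqref{eq:interlace}, the integrals $\int\hat g_j\,d\mu^n_{k}$ are bounded in every $L^p$,
and the contribution of $|x|>R$ to them tends to zero in $L^p$ as $R\to\infty$,
uniformly in $n$. Their joint moments therefore converge. The limit does not depend
on the subsequence.
\end{proof}

For $f=\Xi$ or $f=A$ we apply the lemma to
\[
f_T(z)=f(t+z/L),\qquad t\text{ uniform in }[0,T].
\]
The joint moment in the lemma is then $C_T(f;\mathbf k,\mathbf g)$.

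\subsection{Proof of Theorem~\ref{thm:xi}}
We quote two consequences of RH. The first is the theorem of Rudnick and Sarnak
\cite[\S\S3--4]{RS} (see also \cite{HR}): for admissible $\mathbf g$,
\begin{equation}\label{eq:RS}
C_T(\Xi;\mathbf 0,\mathbf g)\to C(\Sine;\mathbf 0,\mathbf g).
\end{equation}
This is their result for the test function $\int\prod_j\hat g_j(x_j-v)\,dv$. The second
is Sodin's lemma \cite[\S2.3]{So}: for $f=\Xi$ and $y>0$,
\begin{equation}\label{eq:sodin}
\limsup_{T\to\infty}\E|M^T(iy)-1|^2\ll y^{-2}.
\end{equation}

Condition (b) follows from \eqref{eq:sodin}. To check (c) for $|j|\le T$, apply
\eqref{eq:RS} at height $2T$ to $p$ copies of a function $g$ of small support with
$\hat g\ge\mathbf 1_{[-2,2]}$, and use that $\Xi$ is even. For $|j|>T$ the
Riemann--von Mangoldt formula gives $\mu^T_0([j,j+1])\ll\log|j|$.

By (c), every sequence of $T$'s tending to infinity has a subsequence along which
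$\mu_0^T$ converges in distribution to a point process $\mu$. This process is
stationary, and by (c) and \eqref{eq:RS} it is mock-Gaussian. Along the subsequence,
Lemma~\ref{lem:limit} and Theorem~\ref{thm:transfer} give
\[
C_T(\Xi;\mathbf k,\mathbf g)\to C(\mu;\mathbf k,\mathbf g)=C(\Sine;\mathbf k,\mathbf g).
\]
The right side does not depend on the subsequence, so the theorem follows. \qed

\subsection{The alternative process}
The following fact is from \cite{LR,T}. We include the short proof.

\begin{lemma}\label{lem:alt}
The process $\Alt$ is mock-Gaussian.
\end{lemma}

\begin{proof}
Expand a product of sums over points according to which points coincide. This
replaces groups of the $g_j$ by their convolutions, which preserves admissibility.
It is therefore enough to show that for admissible $(g_1,\dots,g_r)$ the function
$H(\mathbf x)=\det\big(\sinc(x_i-x_j)\big)\prod_j\hat g_j(x_j)$ satisfies
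\[
\E_U\,2^{-r}\sum_{\mathbf x\in(U+\frac12\Z)^r}H(\mathbf x)=\int_{\R^r}H(\mathbf x)\,d\mathbf x .
\]
By Poisson summation the left side is the sum of $\hat H(\boldsymbol\nu)$ over
$\boldsymbol\nu\in(2\Z)^r$ with $\sum\nu_j=0$. The determinant has spectrum in
$[-1,1]^r$, so $\hat H(\boldsymbol\nu)=0$ unless $|\nu_j|\le1+a_j$ for all $j$. A nonzero
$\boldsymbol\nu$ with sum zero has two nonzero entries, and this would force two of the
$a_j$ to be at least $1$. So only $\boldsymbol\nu=\mathbf 0$ contributes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $S$ be as in Lemma~\ref{lem:contour}, for the process $\Alt$. Given $U$, the number
of points in an interval is a sum of independent Bernoulli variables \cite{HKPV},
whose mean is within $1$ of the length of the interval. So \eqref{eq:variance},
Bernstein's inequality and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{eq:Slog}
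S(x)\ll\log(2+|x|).
\end{equation}
For integers $y\ge1$ put
\[
D_y(x_0)=\int\frac{|S(x)-S(x_0)|}{(x-x_0)^2+y^2}\,dx .
\]
This is stationary in $x_0$, and $\E D_y\ll y^{-1}\log^{1/2}(2+y)$ by
\eqref{eq:variance}.

A stationary determinantal process on $\Z$ is ergodic \cite{LS}, and hence $\Alt$ is
ergodic under real translations. By the ergodic theorem we can fix one
realization that satisfies \eqref{eq:Slog} and has the following property. If $x_0$
is uniform in $[0,R]$ and $R\to\infty$, then the realization translated by $-x_0$
converges in distribution to $\Alt$, and the mean of $D_y(x_0)$ tends to $\E D_y$ for
every $y$.

Let $x_1<x_2<\cdots$ be the positive points of this realization. Define $\g_j>c$ by
$u(\g_j)=x_j$, and set
\[
A(z)=\prod_{j\ge1}\Big(1-\frac{z^2}{\g_j^2}\Big).
\]
Statement (1) is clear, and (2) follows from \eqref{eq:Slog}. In particular $A\in\LP$
has order one. For (3) we check the conditions of Lemma~\ref{lem:limit} with $\mu=\Alt$.
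Condition (c) holds because the $x_j$ are $\frac12$-separated.

For (a) and (b) we may assume $T/\log T\le t\le T$. Then $u'(v)=(1+o(1))L$ for
$|v-t|\le t/2$. Hence $L(\g_j-t)=(1+o(1))(x_j-u(t))$ for $\g_j$ in that range, and the
law of $u(t)$ is within $o(1)$, in total variation, of the uniform law on $[0,u(T)]$.
This gives (a).

For (b), let $z=t+iy/L$ and $\kappa(v)=(z-v)^{-1}+(z+v)^{-1}$. By partial summation,
\[
\frac{A'}A(z)=\int_c^\infty\kappa(v)u'(v)\,dv-\int_c^\infty\kappa'(v)S(u(v))\,dv .
\]
Since $\int_0^\infty\kappa(v)\,dv=-i\pi$ and
$\int_0^\infty\kappa(v)\log v\,dv=-i\pi\log(-iz)$, the first integral equals
$-\frac i2\log t+O(1)$. In the second, $\kappa'(v)=(z-v)^{-2}-(z+v)^{-2}$. By
\eqref{eq:Slog}, the term $(z+v)^{-2}$ and the range $|v-t|>t/2$ contribute
$O(t^{-1}\log t)$. In the remaining range we may replace $S(u(v))$ by
$S(u(v))-S(u(t))$ with the same error, and the substitution $x=u(v)$ then bounds the
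integral by $O(LD_y(u(t)))$. Therefore
\[
M^T(iy)=\frac i{\pi L}\frac{A'}A(z)=1+o(1)+O\big(D_y(u(t))\big),
\]
and (b) follows from Markov's inequality. Now Lemmas~\ref{lem:limit} and
\ref{lem:alt} and Theorem~\ref{thm:transfer} give (3). \qed

\subsection{Proof of Corollary~\ref{cor:FG}}
Choose a smooth even $h$, with compact support in $(-1,1)$, that equals $1$ on the
support of $g$. Then
\[
L\int_{\R}\hat g\big(L(\g-t)\big)\hat h\big(L(\g'-t)\big)\,dt=\hat g\big(L(\g-\g')\big).
\]
Every subinterval of $[-2T,2T]$ of length $1/L$ contains $O(1)$ zeros of $A'$, and
$N_1(T)\sim TL$. By the rapid decay of $\hat g$ and $\hat h$, the weight in
\eqref{eq:Fk} and the effects of the endpoints $0$ and $T$ are negligible. So
\[
\int F_1(\al,T;A)g(\al)\,d\al=C_T\big(A;(1,1),(g,h)\big)+o(1).
\]
By Theorem~\ref{thm:A} and \eqref{eq:sigma1} this tends to $g(0)+\int F_1g$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

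Throughout this section $k\ge1$ is fixed, and implied constants may depend on it.

\subsection{Reduction to polynomials}
We use two laws for $N$ points $z_1,\dots,z_N$ on the unit circle. In the circular
unitary ensemble (CUE) they have density proportional to $\prod_{i<j}|z_i-z_j|^2$. In
Tao's alternative ensemble (ACUE) \cite{T} they are chosen among the $2N$th roots of
unity with the same weight, and then rotated uniformly at random. Put
\[
P(z)=\prod_j(1-z_jz)=\sum_j(-1)^je_jz^j,\qquad f_N(x)=\omega\,e(-x/2)P\big(e(x/N)\big),
\]
where the unimodular constant $\omega$ makes $f_N$ real. Then $f_N\in\LP$, and
$f_N^{(k)}(x)$ is a constant multiple of $e(-x/2)P_k(e(x/N))$, where
\begin{equation}\label{eq:Pk}
P_k=(1-2\vartheta)^kP,\qquad\vartheta=\frac zN\frac d{dz}.
\end{equation}
Define $q_n$ by $\log P_k(z)=-\sum_{n\ge1}q_nz^n/n$. It is the sum of $e(-nx/N)$ over the
zeros $x$ of $f_N^{(k)}$ in one period.

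The zeros of $f_N$ modulo $N$ are determinantal, with kernel
$\sin\pi(x-y)/\big(N\sin(\pi(x-y)/N)\big)$ for the CUE, and half of this kernel on
$U+\frac12\Z$ for the ACUE. So conditions (a) and (c) of Lemma~\ref{lem:limit} hold, with
limits $\Sine$ and $\Alt$. With $p_n=\sum_jz_j^n$, rotation invariance gives
\[
\E|M^N(iy)-1|^2=\frac4{N^2}\sum_{n\ge1}\E|p_n|^2e^{-4\pi ny/N}.
\]
In both ensembles $\E|p_n|^2\le n$, except that $|p_n|=N$ in the ACUE when $2N\mid n$.
The right side is thus $O(y^{-2})$ for $y\ge1$, and (b) holds. Poisson summation and
the lemma now give, in either model and for smooth $g$ with compact support in
$(1,2)$,
\begin{equation}\label{eq:finite}
\int|g|^2d\sigma_k=\lim_{N\to\infty}\frac1{N^2}\sum_{N<n<2N}|g(n/N)|^2\,\E|q_n|^2 .
\end{equation}

\subsection{The difference is a sum of squares}
Let $N<n<2N$. Regard all the $e_j$, $j\ge1$, as independent variables in
\eqref{eq:Pk}. Then $q_n$ is a symmetric function of degree $n$, and we expand it in
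Schur functions as $q_n=\sum_{|\lambda|=n}c_\lambda s_\lambda$.

Those $s_\lambda$ with more than $N$ parts vanish at $(z_1,\dots,z_N)$. The others are
equal to $\det(z_j^{\lambda_i+N-i})/\det(z_j^{N-i})$, and they are orthonormal for the
CUE. If also $\lambda_1\le N$, the exponents $\lambda_i+N-i$ lie in $[0,2N-1]$. The
corresponding powers are orthogonal on the $2N$th roots of unity, so by the
Cauchy--Binet formula these $s_\lambda$ are orthonormal for the ACUE as well (compare
\cite{T,RV}).

If $\lambda_1>N$, then $\lambda$ has at most $2N-\lambda_1$ parts. For $i=2N+1-\lambda_1$ we
have $2\le i\le N$ and $\lambda_i=0$, so the first and $i$th exponents differ by $2N$.
Hence $s_\lambda$ vanishes on the ACUE. It follows that
\begin{equation}\label{eq:squares}
\E_{\rm CUE}|q_n|^2-\E_{\rm ACUE}|q_n|^2=\sum_{\lambda_1>N}|c_\lambda|^2
\ge\sum_{0\le b<m}|d_b|^2,
\end{equation}
where $m=n-N$ and $d_b=(-1)^bc_{(n-b,1^b)}$.

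\subsection{The hook coefficients}
Specialize the $e_j$ so that $P(z)=(1-z)/(1-vz)$. Under this specialization
$s_\lambda$ becomes $(1-v)(-v)^b$ if $\lambda=(n-b,1^b)$, and $0$ if $\lambda$ is not a hook
\cite[Ch.~I, \S3]{Mac}. So $q_n$ becomes
\begin{equation}\label{eq:hooks}
q_n(v)=(1-v)\sum_{0\le b<n}d_bv^b .
\end{equation}

\begin{lemma}\label{lem:hook}
If $m/N$ is sufficiently small and $|v|=e^{-1/m}$, then $q_n(v)=e^{-2k}+O(m/N)$.
\end{lemma}

\begin{proof}
Put $G=(1-vz)^{-1}$ and $V=G/N$. Then $\vartheta G=G(V-1/N)$ and $\vartheta V=V(V-1/N)$.
Since $P=G-zG$,
\begin{align*}
P_k&=(1-z)(1-2\vartheta)^kG+z\big((1-2\vartheta)^k-(1-2\vartheta-2/N)^k\big)G\\
&=G\Big((1-z)(1+\eta_1)+\frac{2kz}N(1+\eta_2)\Big),
\end{align*}
where $\eta_1,\eta_2$ are polynomials in $V$ and $1/N$, depending only on $k$, with no
constant term. With $\rho=1-2k/N$ this reads
\[
P_k=\frac{1-\rho z}{1-vz}\,(1+\eta),\qquad
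\eta=\eta_1+H(\eta_2-\eta_1),\qquad H=\frac{2kz/N}{1-\rho z}.
\]
On $|z|\le1$ we have $V\ll m/N$ and $|H|\le1$. On the unit circle,
\[
\oint|V'||dz|\ll\frac1N\oint\frac{|dz|}{|1-vz|^2}\ll\frac mN,\qquad
\oint|H'||dz|\ll\frac1N\oint\frac{|dz|}{|1-\rho z|^2}\ll1 .
\]
So $|\eta|\le\frac12$ on the closed disc when $m/N$ is small, and
$\oint|\eta'||dz|\ll m/N$. Hence $n$ times the coefficient of $z^n$ in $\log(1+\eta)$ is
$O(m/N)$, and
\[
q_n(v)=\rho^n-v^n+O(m/N).
\]
Finally $\rho^n=e^{-2k}+O(m/N)$ and $|v|^n\le e^{-N/m}\ll m/N$.
\end{proof}

Divide \eqref{eq:hooks} by $1-v$ and apply Parseval's identity on the circle
$v=e^{-1/m+i\theta}$. By Lemma~\ref{lem:hook},
\[
\sum_{0\le b<m}|d_b-e^{-2k}|^2\ll\int_0^{2\pi}\frac{|q_n(v)-e^{-2k}|^2}{|1-v|^2}\,d\theta
\ll m\Big(\frac mN\Big)^2 .
\]
Therefore $\sum_{b<m}|d_b|^2\ge m(e^{-4k}-C_km/N)$ when $m/N$ is small. After enlarging
$C_k$, the same inequality holds trivially for all other $m$. Inserting this into
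\eqref{eq:squares} and \eqref{eq:finite}, with $\al=n/N$, proves
Theorem~\ref{thm:sharp}. \qed

\end{document}
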